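# Private Tapering of a Sparse Covariance Matrix

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation, under $(\varepsilon,\delta)$-differential privacy, of a $d\times d$ covariance matrix with at most $k$ nonzero entries per row, and of its leading eigenvector. Kumar, Pandey, Sarkar and Tian asked whether $\mathrm{poly}(k,\log d)$ sub-Gaussian observations suffice for the eigenvector when it is not itself sparse. We show that they do not, and we find the right number. For a fixed eigengap and $k\le\sqrt d$, accuracy $\alpha$ takes $k^2/\alpha^2+\sqrt{kd}/(\alpha\varepsilon)$ observations, up to logarithmic factors. For the whole matrix in operator norm, the number is $\min(k^2,d)/\alpha^2+k\sqrt d/(\alpha\varepsilon)$ for all $k$ between a constant and $d$. This improves earlier bounds by a polynomial factor when $k$ lies between $\sqrt d$ and $d$. Both estimators run in polynomial time. They use the data through private products with a data-dependent tapering of the sample covariance matrix, and the matrix is rebuilt from these products by a convex group penalty applied along a chain of nested groups.

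## 1 Introduction

Sparsity is a standard remedy for the poor behavior of the sample covariance matrix in high dimensions. If each row of the population matrix has at most $k$ nonzero entries, thresholding estimates the matrix and its leading eigenvector from about $k^2\log d$ observations (Bickel and Levina, 2008; Cai and Zhou, 2012). Many data sets to which such methods are applied consist of records on individuals. It is therefore natural to ask how much of this gain survives a privacy requirement.

We observe independent copies $X_1,\dots,X_n$ of a centered sub-Gaussian vector in $\mathbb R^d$ with covariance matrix $\Sigma$. Two samples are *neighbors* if they differ in one observation. A randomized procedure $\mathcal M$ is $(\varepsilon,\delta)$-private if
$$\mathbb P\{\mathcal M(X)\in A\}\le e^\varepsilon\,\mathbb P\{\mathcal M(X')\in A\}+\delta$$
for all neighbors $X,X'$ and all events $A$. In reviewing earlier work we fix the accuracy, the eigengap and $\varepsilon$, and omit logarithmic factors.

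Without sparsity, adding Gaussian noise to the sample covariance matrix (Dwork et al., 2014) estimates $\Sigma$ in operator norm from $d^{3/2}$ observations. Under sparsity, the thresholding method of Wang and Xu (2021) needs $dk^2$ observations on the sub-Gaussian scale. Kumar et al. (2026) reduced this to $k^2+k^{3/2}\sqrt d$ and proved a lower bound whose privacy term is $k\sqrt d$. Zhang (2026) then obtained the upper bound $k^2+k\sqrt d$. This is optimal for $k\le\sqrt d$. For larger $k$ the best available bound is $\min(k^2,d^{3/2})$, which exceeds $k\sqrt d$ by as much as $d^{1/4}$.

Less is known about the leading eigenvector. One can estimate the whole matrix first, or ignore sparsity and use a private power method with $d$ observations (Hardt and Price, 2014; Liu et al., 2022). Kumar et al. (2026) showed that $k^4$ observations suffice if the eigenvector is also sparse, and that without this assumption $d$ are necessary when $\delta=0$. Their lower bound for $\delta>0$ uses distributions whose sub-Gaussian parameter grows like $\sqrt d$. They left open whether, on the usual scale and with $\delta>0$, there is a $\mathrm{poly}(d)$ lower bound or a $\mathrm{poly}(k,\log d)$ upper bound.

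### 1.1 The private tapering estimator

This paper answers that question and completes the picture for the matrix. Our contributions are the following.

1. We prove that estimating the leading eigenvector requires order $\sqrt{kd}/\varepsilon$ observations, even for Gaussian data with a constant eigengap. The dependence on $d$ is thus polynomial already for bounded $k$.

2. We give a polynomial-time estimator that matches this bound, together with the non-private cost $k^2$, for $k\le\sqrt d$. It saves a factor of up to $\sqrt k$ over estimating the matrix first.

3. We give a polynomial-time estimator of $\Sigma$ that is minimax optimal in operator norm, up to logarithmic factors, with no restriction on the relative sizes of $n$, $d$ and $k$. For $k\le\sqrt d$ it recovers the rate of Zhang (2026). The range $k>\sqrt d$ is new.

4. As a tool, we show that a matrix with absolute row and column sums at most $R$ can be recovered to operator norm accuracy about $t$ from about $R^2/t^2$ matrix–vector products, in the presence of any perturbation of operator norm $t$.

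Our method has some resemblance to the convex banding estimator of Bien, Bunea and Xiao (2014), which was designed for ordered variables and does not address privacy. That estimator multiplies the sample covariance matrix entrywise by a taper computed from the data. The taper comes from a convex group penalty on a chain of nested groups, with square-root weights matched to the noise, and the chain is traversed in a single pass. In our method, a smooth data-dependent taper lowers the influence of a typical observation on a matrix–vector product from $\sqrt d/n$ to $\sqrt k/n$, although the support of $\Sigma$ is never released. A pass through nested groups then turns few products into an estimate of the matrix. Our variables have no ordering, so the groups are learned along the way.

Several ingredients are borrowed.

- Our stability test follows propose-test-release (Dwork and Lei, 2009), with a ladder of thresholds as in Brown et al. (2023). Kumar et al. (2026) use a different stabilization for sparse eigenvectors.
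- That private queries are nearly independent of each observation is a principle of Dwork et al. (2015). The sequential revelation of a Gaussian matrix appears in Simchowitz et al. (2018).
- Our fitting step is the $p$-norm algorithm (Gentile, 2003), used in the manner of the iterative constructions of Gupta et al. (2012). Our column search is a query-efficient form of Grothendieck–Pietsch column selection (Tropp, 2009; Le et al., 2017).
- The lower bounds use the score method (Cai et al., 2021; Narayanan, 2024; Cai and Li, 2026) and the hidden-support construction of Cai and Zhou (2012).

Section 2 defines the two components of the method, and Section 3 gives their properties for arbitrary inputs. Section 4 contains the minimax results. Most proofs are in the appendices.

## 2 The definition of the private tapering estimator

We write $\|\cdot\|$ for the Euclidean and operator norms and $*$ for the entrywise product. The largest absolute row or column sum of $A$ is $\|A\|_{\rm rc}$, so that $\|A\|\le\|A\|_{\rm rc}$. The submatrix with columns in $J$ is $A_J$. Constants $c,C,C_0,C_1,\dots$ are absolute.

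Fix $\varepsilon,\delta,\beta\in(0,1]$, where $\beta$ is a failure probability, and put
$$\Lambda=C_0\log\frac{2nd}{\beta\delta}$$
with $C_0$ large. The symbol $\tilde O$ hides a factor $C\Lambda^C$. Running times count arithmetic operations on real numbers.

Let $x_s$ be $X_s$ with each coordinate truncated to $[-\sqrt\Lambda,\sqrt\Lambda]$, and let $S=n^{-1}\sum_s x_sx_s^T$. Replacing one observation moves each entry of $S$ by at most $\Delta=2\Lambda/n$. With $C_1$ as in Lemma 1 below, define
$$m=\lceil4\Lambda/\varepsilon\rceil,\qquad H=8\Lambda\sqrt k,\qquad \tau=2C_1\sqrt{\Lambda/n}+2(m+1)\sqrt k\,\Delta,\qquad \kappa=k\Lambda\Delta/\tau .$$
These choices give
$$(m+1)\Delta\le\tau/2,\qquad (m+1)\kappa\le H/2. \tag{1}$$

Let $\phi(0)=0$ and $\phi'(u)=\min\{1,(|u|/\tau-1)_+\}$. Then $\phi$ vanishes on $[-\tau,\tau]$, it satisfies $|\phi(u)-u|\le3\tau/2$, and $\phi'$ is $1/\tau$-Lipschitz. Applying these functions entrywise, set
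$$\Gamma=\phi(S),\qquad V=\phi'(S).$$
Thus $\Gamma=\hat T*S$ for a data-dependent taper $\hat T$ with entries in $[0,1]$.

For a unit vector $v$, the first-order influence of observation $s$ on $\Gamma v$ is $\psi_s/n$, where
$$\psi_s=(V*x_sx_s^T)v .$$
We will see that $\|\psi_s\|$ is of order $\sqrt k$ for genuine observations, whereas an adversarial one can make it of order $k$. We therefore subtract the excess. With $\Pi_H$ the projection onto the ball of radius $H$, let
$$g(X,v)=\Gamma v-\frac1n\sum_{s=1}^n\{\psi_s-\Pi_H\psi_s\}. \tag{2}$$

To certify that (2) is stable, let $D(X,v)$ be the least $j\in\{0,\dots,m\}$ for which both of the following hold, and let $D(X,v)=m+1$ if there is none:

- $(a_j)$ each row of $S$ has at most $k$ entries exceeding $\tau/2+j\Delta$ in absolute value;
- $(b_j)$ at most $j$ observations have $\|\psi_s\|>H/2+j\kappa$.

We also need an *untapered* version. It takes $k=d$, $\phi(u)=u$ and $\kappa=0$. Then $\Gamma=S$, all entries of $V$ are one, and $(a_j)$ is vacuous.

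A *client* is any randomized algorithm that adaptively requests at most $Q$ matrix–vector products and then produces an output. It is served as follows, with noise level
$$\nu=12H\sqrt{Q\Lambda}/(n\varepsilon).$$

**Algorithm 1 (private products).** Maintain orthonormal directions $v_1,v_2,\dots$ and their answers $y_1,y_2,\dots$

1. Suppose a requested vector is not in the span of $v_1,\dots,v_{j-1}$. Let $P_j$ project onto the orthogonal complement of that span, and let $v_j$ be the normalized projection of the request. Draw $\xi_j\sim N(0,I_d)$ and $\zeta_j\sim N(0,1)$, and set
$$z_j=g(X,v_j)+\nu\xi_j,\qquad y_j=P_j(z_j+\nu\zeta_jv_j)+\sum_{l<j}\langle y_l,v_j\rangle v_l .$$
2. Answer each request by linearity, treating $y_l$ as the product with $v_l$.
3. When the client stops, release its output if $\max_jD(X,v_j)+\mathrm{Laplace}(2/\varepsilon)\le m/2$. Otherwise release a fixed default.

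**Remark 1.** Only one test is made, whatever the value of $Q$. The intermediate answers are never released.

### 2.1 The nested groups

We now describe the client that rebuilds a matrix. It has access to products with a $d\times d$ matrix $Y$ and with $Y^T$. It is given numbers $R,t>0$ for which we hope that
$$Y=E+N,\qquad\|E\|_{\rm rc}\le R,\qquad\|N\|\le t. \tag{3}$$

The client builds groups of columns $[d]=J_0\supset J_1\supset\cdots$, each at most half the size of its predecessor. On a group $J$ it fits $Y_J$ by the solution of the convex problem
$$B(\Theta)=\arg\min_B\Big\{\frac12\sum_{i=1}^d\|B_{i\cdot}\|_p^2-\langle\Theta,B\rangle\Big\},\qquad \frac1p+\frac1q=1,\quad q=\Lambda, \tag{4}$$
where $\Theta$ accumulates observed residuals. The solution is explicit:
$$B_{ij}=\mathrm{sign}(\Theta_{ij})\,|\Theta_{ij}|^{q-1}/\|\Theta_{i\cdot}\|_q^{q-2},$$
with zero rows of $\Theta$ giving zero rows of $B$.

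The weight of the group is $\sqrt{|J|}$. Indeed, $\|N_Jy\|\le t\sqrt{|J|}$ for $y\in[-1,1]^J$, so a residual twice as large cannot be due to noise. Let $r=\lceil C_2\Lambda\rceil$ and $L=\lceil C_3\Lambda^2\rceil$, where $C_2$ is large and $C_3$ is large relative to $C_2$.

**Algorithm 2 (nested-group reconstruction).** If $R^2\ge dt^2$, read all columns and return $\hat E=Y$. Otherwise start from $J=[d]$.

1. If $|J|<2L$, read the columns in $J$, set $\hat E_J=Y_J$, and stop. Otherwise set $\Theta=0$ and $h=\lfloor|J|/(2L)\rfloor$.
2. Set $B=B(\Theta)$, $A=Y_J-B$ and $K=J$. Repeat the following $L$ times.
   - Draw a standard Gaussian $|K|\times r$ matrix $G$ and compute $Z=(A_K^TA_K)^rG$.
   - Let $O$ index the $h$ longest rows of $Z$, and let $Z^\circ$ be $Z$ with those rows set to zero.
   - Examine each column $y$ of $\sqrt h\,Z^\circ/\|Z\|_F$, padded with zeros to a vector in $\mathbb R^J$ (take $0/0=0$). If one has $\|Ay\|>2t\sqrt{|J|}$, add $(Ay)y^T/(4q)$ to $\Theta$ and restart step 2.
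   - Otherwise delete $O$ from $K$.
3. Set $\hat E_K=B_K$, replace $J$ by $J\setminus K$, and go to step 1.

**Remark 2.** A column is never revisited once it has left the current group. The columns passed on to the next group are those on which the large singular vectors of the residual concentrate.

## 3 Computation and properties

The results of this section involve no statistical model.

**Theorem 1.** *Both versions of Algorithm 1 are $(\varepsilon,\delta)$-private for every client.*

*Proof.* See Appendix A. ∎

**Theorem 2.** *Under (3), Algorithm 2 uses at most $C_4\Lambda^6(1+R^2/t^2)$ products and runs in polynomial time. With probability at least $1-e^{-\Lambda}$, its output satisfies $\|\hat E-E\|\le C_5\Lambda^2t$.*

*Proof.* See Appendix B. ∎

When Algorithm 2 acts as a client, we stop it if it exceeds this number of products. Theorem 1 then applies whether or not (3) holds. Iterating the algorithm gives a result for sparse matrices.

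**Corollary 1.** *Let $Y=\Gamma+N$, where $\Gamma$ has at most $k$ nonzero entries in each row and column, $\|\Gamma\|\le d\Lambda$, and $\|N\|\le t$ with $t\ge1/n$. From at most $C_6k\Lambda^{11}$ products one can compute $B$ such that $\|B-\Gamma\|\le2C_5\Lambda^2t$, with probability at least $1-C\Lambda e^{-\Lambda}$.*

*Proof.* Suppose $\|B-\Gamma\|\le e$, as holds initially for $B=0$ and $e=d\Lambda$. Let $B^\flat$ keep the entries of $B$ that exceed $e/\sqrt k$ in absolute value.

Each row of $B-\Gamma$ has Euclidean norm at most $e$. In any row, the kept entries outside the support of $\Gamma$ therefore have absolute sum at most $\sqrt k\,e$. The entries of $B^\flat-\Gamma$ on the support have absolute sum at most $2\sqrt k\,e$. The same holds for columns, so $\|\Gamma-B^\flat\|_{\rm rc}\le3\sqrt k\,e$.

As long as $t'=e/(2C_5\Lambda^2)$ is at least $t$, apply Theorem 2 to $Y-B^\flat$ with parameters $3\sqrt k\,e$ and $t'$, and add $B^\flat$ to the output. This halves $e$ at a cost of $O(k\Lambda^{10})$ products. There are $O(\Lambda)$ such steps. ∎

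### 3.1 The two estimators

The eigenvector estimator $\hat u$ is Algorithm 1 with the power method as client. Given an eigengap $\gamma$, the client starts from a standard Gaussian vector, multiplies it $Q=\lceil14\Lambda/\gamma\rceil$ times by the served matrix plus the identity, and normalizes. We use the tapered version if $k\le\sqrt d$ and the untapered one otherwise.

The matrix estimator $\hat\Sigma$ has two stages, each using its own half of the sample.

- The first stage runs the tapered version with the client of Corollary 1 and returns $\hat\Sigma_1$.
- The second stage is used only if $k>\sqrt d$. It runs the untapered version, applies Algorithm 2 to the served matrix minus $\hat\Sigma_1$, and adds the result to $\hat\Sigma_1$.

Finally we symmetrize and truncate the eigenvalues to $[0,1]$. The tuning parameters, given in Appendix D, depend only on $n,d,k,\varepsilon,\delta,\beta$. Each observation enters a single run of Algorithm 1, so both estimators are $(\varepsilon,\delta)$-private.

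## 4 Statistical properties of the private tapering estimator

We work under two assumptions.

*Assumption 1.* The observations are independent and identically distributed with mean zero, and $\mathbb E\exp(\langle v,X_1\rangle^2)\le2$ for every unit vector $v$.

*Assumption 2.* Each row of $\Sigma$ has at most $k$ nonzero entries, where $1\le k\le d$.

Let $\mathcal P(k)$ be the class of distributions satisfying both. Let $\mathcal P(k,\gamma)$ be the subclass with $\lambda_1(\Sigma)-\lambda_2(\Sigma)\ge\gamma$, and write $u$ for the leading eigenvector.

Assumption 1 fixes the scale. It implies $\|\Sigma\|\le1$ and $\mathbb P\{|\langle v,X_1\rangle|>x\}\le2e^{-x^2}$. It holds for $N(0,\Sigma)$ when $\|\Sigma\|\le3/8$. Our upper bounds are trivial when $n<\Lambda$, so in proving them we take $n\ge\Lambda$.

Let $\mathcal A$ be the event that no coordinate is truncated and that
$$\max_{a,b}|S_{ab}-\Sigma_{ab}|\le C_1\sqrt{\Lambda/n},\qquad\|S-\Sigma\|\le C_1\big(\sqrt{d\Lambda/n}+d\Lambda/n\big).$$

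**Lemma 1.** *Under Assumption 1, $\mathbb P(\mathcal A)\ge1-e^{-\Lambda/2}$ for a suitable $C_1$.*

*Proof.* Truncation occurs with probability at most $2nde^{-\Lambda}$. By Bernstein's inequality, each entry of the untruncated sample covariance matrix violates the first bound with probability at most $2e^{-\Lambda}$. The second bound fails with probability at most $2e^{-\Lambda}$ by the usual net argument (Vershynin, 2018, Sections 2.8, 4.6 and 4.7). ∎

On $\mathcal A$, the tapered matrix vanishes off the support of $\Sigma$, and its entries are within $2\tau$ of those of $\Sigma$. Hence
$$\|\Gamma-\Sigma\|_{\rm rc}\le2k\tau=\tilde O\Big(\frac k{\sqrt n}+\frac{k^{3/2}}{n\varepsilon}\Big). \tag{5}$$

The next result says that the client sees exact products with one fixed matrix. Let $W$ be symmetric with independent entries, $N(0,1)$ above the diagonal and $N(0,2)$ on it.

**Proposition 1.** *Under Assumptions 1 and 2, Algorithm 1 can be coupled with such a $W$, independent of the data and of the client's randomness, so that the following holds with probability at least $1-2e^{-\Lambda/2}$. The event $\mathcal A$ occurs, the test accepts, every answer is the exact product with $\Gamma+\nu W$, and*
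$$\|\nu W\|\le4\nu\sqrt{d\Lambda}=\tilde O\big(\sqrt{kdQ}/(n\varepsilon)\big).$$
*For the untapered version, $k=d$ and Assumption 2 is vacuous.*

*Proof.* See Appendix C. ∎

### 4.1 Minimax estimation of the leading eigenvector

We begin with the lower bound.

**Theorem 3.** *There are absolute constants $k_1$ and $c>0$ such that, if $k_1\le k\le d$, $\gamma\le1/64$ and $\delta\le c/n$, every $(\varepsilon,\delta)$-private unit vector $\tilde u$ satisfies*
$$\sup_{\mathcal P(k,\gamma)}\mathbb E\sin^2\angle(\tilde u,u)\ge c\min\Big\{1,\ \frac{\min(k^2,d)}n+\frac{kd}{n^2\varepsilon^2}\Big\}.$$

*Proof.* See Appendices E and F. ∎

**Remark 3.** The hard distributions are Gaussian, with all eigenvalues of constant order and a constant relative eigengap. They therefore belong to Model 1 of Kumar et al. (2026). If $\sin^2\angle(\tilde u,u)$ is to be below a small constant with probability close to one, Theorem 3 forces $n\ge c'\sqrt{kd}/\varepsilon$. This settles their question in favor of a polynomial lower bound.

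**Theorem 4.** *For every distribution in $\mathcal P(k,\gamma)$, with probability at least $1-\beta$,*
$$\sin\angle(\hat u,u)=\begin{cases}\tilde O\Big(\dfrac k{\gamma\sqrt n}+\dfrac{\sqrt{kd}}{\gamma^{3/2}n\varepsilon}\Big),&k\le\sqrt d,\\[3mm]\tilde O\Big(\dfrac{\sqrt d}{\gamma\sqrt n}+\dfrac d{\gamma^{3/2}n\varepsilon}\Big),&k>\sqrt d.\end{cases}$$

*Proof.* See Appendix D. ∎

The second case makes no use of sparsity and is the familiar rate for dense matrices. Taking $\beta=1/n$ gives the following.

**Corollary 2.** *Fix $\gamma\le1/64$, and let $k\ge k_1$ and $\delta\le c/n$. Up to powers of $\log(nd/\delta)$, the private minimax risk over $\mathcal P(k,\gamma)$ under $\sin^2$ loss is*
$$\min\Big\{1,\ \frac{\min(k^2,d)}n+\frac{kd}{n^2\varepsilon^2}\Big\}$$
*whenever $k\le\sqrt d$ or $n\varepsilon^2\ge d$. For constant $\varepsilon$, this holds for all $n$ and all $k_1\le k\le d$.*

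### 4.2 Minimax estimation in operator norm

**Theorem 5.** *If $k_1\le k\le d$ and $\delta\le c/n$, every $(\varepsilon,\delta)$-private estimator $\tilde\Sigma$ satisfies*
$$\sup_{\mathcal P(k)}\mathbb E\|\tilde\Sigma-\Sigma\|^2\ge c\min\Big\{1,\ \frac{\min(k^2,d)}n+\frac{k^2d}{n^2\varepsilon^2}\Big\}.$$

*Proof.* See Appendices E and F. ∎

The two terms go back to Cai and Zhou (2012) and Kumar et al. (2026), respectively. We include proofs to cover the full range of parameters. The new result here is the matching upper bound.

**Theorem 6.** *For every distribution in $\mathcal P(k)$, with probability at least $1-\beta$,*
$$\|\hat\Sigma-\Sigma\|=\tilde O\Big(\frac{\min(k,\sqrt d)}{\sqrt n}+\frac{k\sqrt d}{n\varepsilon}\Big).$$
*In particular, the bound of Theorem 5 is the private minimax risk, up to powers of $\log(nd/\delta)$.*

*Proof.* See Appendix D. ∎

**Remark 4.** At constant accuracy and constant $\varepsilon$, the sample size is $k\sqrt d$ throughout $k_1\le k\le d$, up to logarithmic factors. For $k=d^{3/4}$ this is $d^{5/4}$, while the bound of Zhang (2026) and the Gaussian mechanism both give $d^{3/2}$. For $k>\sqrt d$, sparsity no longer improves the non-private term, but it still lowers the cost of privacy.

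## 5 Conclusion

For a sparse covariance matrix, the cost of privacy in sample size is $k\sqrt d/\varepsilon$ for the matrix. When $k\le\sqrt d$, it is $\sqrt{kd}/\varepsilon$ for the leading eigenvector. Both are attained in polynomial time by querying a data-dependent tapering of the sample covariance matrix.

Three matters are left unresolved. Our powers of $\Lambda$ are large and have not been optimized, so we make no claim about practical performance. We have not determined the optimal dependence on a vanishing eigengap. Finally, when $k>\sqrt d$ and $d\ll n\ll d/\varepsilon^2$, the two bounds for the eigenvector need not match.

## Appendix A: Proof of privacy

Primes denote quantities computed from a neighbor $X'$ of $X$.

**Lemma 2.** *For every unit vector $v$, we have $|D(X,v)-D(X',v)|\le1$. If $D(X,v)\le m$, then*
$$\|((V-V')*xx^T)v\|\le\kappa\quad\text{whenever }\|x\|_\infty\le\sqrt\Lambda, \tag{6}$$
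*and $\|g(X,v)-g(X',v)\|\le3H/n$.*

*Proof.* Suppose the samples differ in the first observation and $D(X,v)=j\le m$. Write
$$\phi(S')-\phi(S)=V*(S'-S)+\mathcal R .$$
In the untapered version, $V-V'$ and $\mathcal R$ vanish. In the tapered version, their $(a,b)$ entries vanish unless $\max(|S_{ab}|,|S'_{ab}|)>\tau$. By (1), this forces $|S_{ab}|>\tau/2+j\Delta$, which happens at most $k$ times per row. Their entries are bounded by $\Delta/\tau$ and $\Delta^2/(2\tau)$, respectively. Both matrices are symmetric, so bounding operator norms by row sums gives (6) and $\|\mathcal R\|\le\kappa/n$.

By (6), $\|\psi_s'-\psi_s\|\le\kappa$ for $s\ge2$. Hence $X'$ satisfies $(a_{j+1})$ and $(b_{j+1})$, and $D(X',v)\le j+1$. The inequality $D(X',v)\le D(X,v)+1$ is trivial when $D(X,v)=m+1$. Symmetry gives the first claim.

Next, (6) and the bound on $\mathcal R$ give
$$\|n(\Gamma'-\Gamma)v-(\psi_1'-\psi_1)\|\le2\kappa .$$
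The map $f(\psi)=\psi-\Pi_H\psi$ is 1-Lipschitz. Substituting in (2),
$$n\|g(X',v)-g(X,v)\|\le\|\Pi_H\psi_1'-\Pi_H\psi_1\|+2\kappa+\sum_{s\ge2}\|f(\psi_s')-f(\psi_s)\| .$$
If $\|\psi_s\|\le H/2+j\kappa$, then $\psi_s$ and $\psi'_s$ both lie in the ball of radius $H$ by (1), and the summand vanishes. At most $m$ summands remain, each at most $\kappa$. The total is at most $2H+(m+2)\kappa\le3H$. ∎

The *transcript* consists of the client's randomness and the variables $\zeta_j$ and $z_j$. It determines the directions $v_j$ and the client's output. We use the following facts from Bun and Steinke (2016).

Suppose two processes each draw at most $Q$ Gaussian vectors with covariance $\nu^2I$, and that after any common history their means differ by at most $3H/n$. Then the Rényi divergence of any order $a>1$ between their transcripts is at most $a\rho$, where
$$\rho=\frac{Q(3H/n)^2}{2\nu^2}=\frac{\varepsilon^2}{32\Lambda}.$$
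We call such processes *close*. Close processes satisfy the privacy inequality with parameters $(\rho+2\sqrt{\rho\Lambda},e^{-\Lambda})$. Thus, for any function $\pi$ of the transcript with values in $[0,1]$ and any event $F$,
$$\mathbb E_1\pi\le e^{\varepsilon/2}\mathbb E_2\pi+e^{-\Lambda},\qquad\mathbb P_1(F)\le e^\rho\,\mathbb P_2(F)^{1/2}. \tag{7}$$
The second inequality follows from the Cauchy–Schwarz inequality and the divergence of order two.

**Proof of Theorem 1.** Fix a set of outputs. Let $\pi(z)$ and $\pi'(z)$ be the probabilities of releasing a member of it, given the transcript $z$, when the final test uses $X$ and $X'$ respectively. By Lemma 2 and the form of the Laplace density, $\pi\le e^{\varepsilon/2}\pi'$.

Define a hybrid process that uses the mean $g(X',v)$ when $D(X,v)\le m$, and the mean $g(X,v)$ otherwise. By Lemma 2 it is close to the process run on $X$.

The hybrid has the same law as the process run on $X'$ on the set of transcripts with $\max_jD(X,v_j)\le m$. Outside this set, $\max_jD(X',v_j)\ge m$, so the test on $X'$ accepts with probability at most $e^{-\varepsilon m/4}\le e^{-\Lambda}$. It follows that $\mathbb E_{\rm hyb}\pi'\le\mathbb E_{X'}\pi'+e^{-\Lambda}$. By (7),
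$$\mathbb E_X\pi\le e^{\varepsilon/2}\mathbb E_X\pi'\le e^\varepsilon\,\mathbb E_{X'}\pi'+(e^{\varepsilon/2}+e^\varepsilon)e^{-\Lambda}\le e^\varepsilon\,\mathbb E_{X'}\pi'+\delta .\qquad∎$$

## Appendix B: Proof of the reconstruction bound

Theorem 2 is immediate if $R^2\ge dt^2$, so assume $R<\sqrt d\,t$. We need two lemmas about a fixed group $J$ with $|J|\ge2L$.

Every row of $Z^\circ$ has norm at most $\|Z\|_F/\sqrt h$. Hence all vectors $y$ examined by the algorithm lie in $[-1,1]^J$.

**Lemma 3.** *The matrix $\Theta$ is updated at most $2qR^2/t^2$ times, and $\|A\|\le4dt$ throughout.*

*Proof.* Let $F(\Theta)=\frac12\sum_i\|\Theta_{i\cdot}\|_q^2$. Then $B(\Theta)=\nabla F(\Theta)$ and $\sum_i\|B_{i\cdot}\|_p^2=2F(\Theta)$. Put $e_J^2=\sum_i\|(E_J)_{i\cdot}\|_p^2$. Each row of $E_J$ has absolute sum at most $R$, and these sums total at most $R|J|$. So $e_J^2\le R^2|J|$.

By Hölder's inequality,
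$$U(\Theta):=F(\Theta)-\langle\Theta,E_J\rangle+\tfrac12e_J^2\ \ge\ \tfrac12\big(\sqrt{2F(\Theta)}-e_J\big)^2\ge0 .$$
For $q\ge2$, the function $\frac12\|\cdot\|_q^2$ exceeds its linearization at any point by at most $\frac{q-1}2$ times the squared $q$-norm of the increment (Ball et al., 1994).

Consider an update with $a=Ay$ and $\eta=1/(4q)$. Since $\|y\|_q^2\le d^{2/q}\le2$,
$$U(\Theta+\eta ay^T)-U(\Theta)\le\eta\,a^T(B-E_J)y+\tfrac14\eta\|a\|^2 .$$
Now $(B-E_J)y=-a+N_Jy$, and $\|N_Jy\|\le t\sqrt{|J|}\le\|a\|/2$. So $U$ decreases by at least $\eta\|a\|^2/4\ge t^2|J|/(4q)$. Since $U(0)\le R^2|J|/2$, the first claim follows.

Because $U(\Theta)\le U(0)=e_J^2/2$, we also have $\sqrt{2F(\Theta)}\le2e_J$. Thus $\|B\|_F\le2R\sqrt d$ and $\|A\|\le R+t+2R\sqrt d\le4dt$. ∎

**Lemma 4.** *Let $t_*=80\sqrt{rL}\,t$. Given the past, the probability that one execution of step 2 completes its $L$ rounds and ends with $\|A_K\|>t_*$ is at most $6Lde^{-r/32}$.*

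*Proof.* Consider one round. Let $M=A_K^TA_K$ and $\lambda=\|A_K\|$, and let $w$ be a top unit eigenvector of $M$. A $\chi^2_r$ variable leaves $[r/2,3r/2]$ with probability at most $2e^{-r/32}$. So, except with probability $6de^{-r/32}$,
$$\tfrac r2(M^{2r})_{ii}\le\|Z_{i\cdot}\|^2\le\tfrac{3r}2(M^{2r})_{ii}\ \ \text{for all }i,\qquad\|G^Tw\|^2\ge\tfrac r2,\qquad\|G\|_F^2\le2rd. \tag{8}$$
Assume that (8) holds, that $\lambda>t_*$, and that the round produces no update. We show that deleting $O$ at least halves $\operatorname{tr}M^{2r}$.

We have $\|Z\|_F^2\ge\lambda^{4r}r/2$. The component of $Z$ along eigenvalues of $M$ below $(0.98\lambda)^2$ has squared norm at most $(0.98\lambda)^{4r}\,2rd$. This is at most $0.01\|Z\|_F^2$ when $C_2$ is large. Therefore
$$\|A_KZ\|_F\ge0.975\,\lambda\|Z\|_F .$$
Since no update occurs and $h\ge|J|/(4L)$,
$$\|A_KZ^\circ\|_F^2\le4rt^2|J|\,\|Z\|_F^2/h\le16rLt^2\|Z\|_F^2\le(0.05\lambda)^2\|Z\|_F^2 .$$
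The triangle inequality gives $\|Z-Z^\circ\|_F\ge0.925\|Z\|_F$, and so $\|Z^\circ\|_F^2\le\|Z\|_F^2/6$. By (8),
$$\sum_{i\in K\setminus O}(M^{2r})_{ii}\le\tfrac12\operatorname{tr}M^{2r}.$$
Let $\tilde M$ be the principal submatrix of $M$ on $K\setminus O$, with orthonormal eigenvectors $w_l$ padded by zeros. By Jensen's inequality,
$$\operatorname{tr}\tilde M^{2r}=\sum_l(w_l^TMw_l)^{2r}\le\sum_lw_l^TM^{2r}w_l=\sum_{i\in K\setminus O}(M^{2r})_{ii}.$$
This proves the halving.

If the final $K$ has $\|A_K\|>t_*$, then $\lambda>t_*$ in every round. If (8) held each time, Lemma 3 would give $t^{4r}<2^{-L}d(4dt)^{4r}$. This is false for $L\ge\log_2d+4r\log_2(4d)$, which our choice of $C_3$ ensures. ∎

**Proof of Theorem 2.** The next group has $Lh\le|J|/2$ columns, so there are at most $1+\log_2d$ groups. For each group, step 2 is executed at most $1+2qR^2/t^2$ times. Each execution uses $L(2r^2+r)=O(\Lambda^4)$ products. This gives the stated count, and the remaining work is polynomial.

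Since $R^2/t^2<d$, a union bound shows that the exceptional event of Lemma 4 never occurs, with probability at least $1-e^{-\Lambda}$, when $C_2$ is large. In that case the columns of $Y-\hat E$ split into at most $1+\log_2d$ blocks, each of norm at most $t_*$. Hence
$$\|\hat E-E\|\le t+t_*\sqrt{1+\log_2d}\le C_5\Lambda^2t .\qquad∎$$

## Appendix C: Proof of exactness of the products

**Proof of Proposition 1.** We first show that, with high probability, $D(X,v_j)=0$ for all $j$. Let $\mathcal S$ be the support of $\Sigma$ in the tapered version, and the set of all index pairs in the untapered one.

On $\mathcal A$, condition $(a_0)$ holds. Let $E_s$ be the event that $\mathcal A$ holds, that some direction has $D(X,v_j)>0$, and that $\|\psi_s\|>H/2$ at the first such direction. It suffices to bound each $\mathbb P(E_s)$.

Let $X'$ be the sample with $X_s$ replaced by an independent copy. Let $\bar V$ be $V'$ with the entries outside $\mathcal S$ set to zero. It is a function of $X'$ alone. On $\mathcal A$ we have $\bar V=V'$, because $|S'_{ab}|\le\tau/2+\Delta\le\tau$ off $\mathcal S$.

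Define vectors $w_{aj}=(\bar V_{ab}(v_j)_b)_{b\le d}$. Each column of $\bar V$ has at most $k$ nonzero entries, all bounded by one, so $\sum_a\|w_{aj}\|^2\le k$.

The proof of (6) uses only condition $(a_j)$ for some $j\le m$, so (6) holds on $\mathcal A$. Also $\kappa\le H/4$. On $E_s$, therefore, some $j$ satisfies
$$\|(\bar V*X_sX_s^T)v_j\|>H/4=2\Lambda\sqrt k .$$
The $a$th coordinate of this vector is $X_{sa}\langle X_s,w_{aj}\rangle$, and $|X_{sa}|\le\sqrt\Lambda$. Thus $E_s$ implies the event
$$F_s=\big\{|\langle X_s,w_{aj}\rangle|>2\sqrt\Lambda\,\|w_{aj}\|\text{ for some }a,j\big\}.$$
If the process is run on $X'$, the vectors $w_{aj}$ are independent of $X_s$. There are at most $d$ directions, so $F_s$ then has probability at most $2d^2e^{-4\Lambda}$.

Now consider the hybrid that uses the mean $g(X,v)$ when $D(X,v)\le m$, and $g(X',v)$ otherwise. By Lemma 2, conditionally on $X$ and $X'$ it is close to the process run on $X'$. It agrees with the true process up to and including the choice of the first direction with $D(X,v_j)>0$. So it gives $E_s$ the same probability as the true process does. By (7) and Jensen's inequality,
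$$\mathbb P(E_s)\le e^\rho(2d^2e^{-4\Lambda})^{1/2}\le2de^{-2\Lambda}.$$

Outside $\mathcal A^c\cup\bigcup_sE_s$, all the scores $D(X,v_j)$ vanish. Then $g(X,v_j)=\Gamma v_j$ for every $j$, and the test accepts with probability at least $1-e^{-\Lambda}$. On this event the true process coincides with the ideal one in which $z_j=\Gamma v_j+\nu\xi_j$.

It remains to identify the ideal process. Suppose that exact products with $\Gamma+\nu W$ are supplied instead. We claim that, given $Wv_1,\dots,Wv_{j-1}$, the compression of $W$ to the range of $P_j$ has the law of $W$ in that dimension. This follows by induction. By rotation invariance we may take $v_j$ as the first basis vector of the range, and the first row of the compression is independent of the remaining entries.

Hence $P_jWv_j$ is conditionally $N(0,P_j+v_jv_j^T)$, which is the law of $P_j(\xi_j+\zeta_jv_j)$. The component of $(\Gamma+\nu W)v_j$ along $v_l$, for $l<j$, equals $\langle y_l,v_j\rangle$ by symmetry. So the answers have the same joint law in the two processes, and they can be coupled to be equal.

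Finally, $\|W\|\le2\sqrt d+2\sqrt\Lambda\le4\sqrt{d\Lambda}$ except with probability $2e^{-\Lambda}$, by Gaussian concentration. Adding the failure probabilities completes the proof. ∎

## Appendix D: Proof of convergence

We work on the events of Proposition 1, Theorem 2 and Corollary 1. Their total failure probability is below $\beta$ when $C_0$ is large.

We use the Davis–Kahan inequality in the following form (Yu et al., 2015). If a symmetric matrix has top eigengap $\gamma$, a symmetric perturbation of norm $t$ moves its leading eigenvector by an angle whose sine is at most $2t/\gamma$.

**Proof of Theorem 4.** Let $Y=\Gamma+\nu W$ and $t=\|Y-\Sigma\|$. If $k\le\sqrt d$, then $k^{3/2}\le\sqrt{kd}$, so (5) and Proposition 1 give
$$t=\tilde O\Big(\frac k{\sqrt n}+\frac{\sqrt{kd}}{\sqrt\gamma\,n\varepsilon}\Big).$$
In the untapered version, $t=\tilde O(\sqrt{d/n}+d/(\sqrt\gamma\,n\varepsilon))$.

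If $t>\gamma/4$, the claim is trivial. Otherwise the spectrum of $Y+I$ lies in $[3/4,9/4]$, and the ratio of its second eigenvalue to its first is at most $1-2\gamma/9$.

Except with probability $2e^{-\Lambda}$, the starting vector has norm at most $e^\Lambda$, and its inner product with the leading eigenvector of $Y$ is at least $e^{-\Lambda}$ in absolute value. After $Q$ steps, the tangent of the angle to that eigenvector is at most $e^{2\Lambda}(1-2\gamma/9)^Q\le e^{-\Lambda}$. Hence $\sin\angle(\hat u,u)\le2t/\gamma+e^{-\Lambda}$. ∎

**Proof of Theorem 6.** We write $n$ for the size of each half of the sample, which affects only constants.

In the first stage, take $Q=\lceil C_6k\Lambda^{11}\rceil$ and $t=4\nu\sqrt{d\Lambda}$. On $\mathcal A$, the matrix $\Gamma$ satisfies the assumptions of Corollary 1. So
$$\|\hat\Sigma_1-\Gamma\|\le t_1:=8C_5\Lambda^2\nu\sqrt{d\Lambda}=\tilde O\big(k\sqrt d/(n\varepsilon)\big).$$
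Together with (5), this proves the bound for $\hat\Sigma_1$ when $k\le\sqrt d$.

Now let $k>\sqrt d$. The second half of the sample is independent of $\hat\Sigma_1$, so Proposition 1 applies conditionally. Let $S_2$ and $\nu_2W_2$ be the sample covariance and noise matrices of the second stage. Algorithm 2 sees
$$S_2+\nu_2W_2-\hat\Sigma_1=\underbrace{(\Sigma-\Gamma)}_{E}+\underbrace{(\Gamma-\hat\Sigma_1)+(S_2-\Sigma)+\nu_2W_2}_{N}.$$
By (5), $\|E\|_{\rm rc}\le R:=2k\tau$. The first two terms of $N$ have total norm at most
$$t_0:=t_1+C_1\big(\sqrt{d\Lambda/n}+d\Lambda/n\big).$$
For any $t>0$, allowing $Q_2=\lceil C_4\Lambda^6(1+R^2/t^2)\rceil$ products gives
$$\|\nu_2W_2\|\le\omega(1+R/t),\qquad\omega=C\Lambda^5d/(n\varepsilon).$$
Choose $t=2t_0+2\omega+\sqrt{2R\omega}$. Then $t_0+\omega\le t/2$ and $\omega R/t\le t/2$, so $\|N\|\le t$. Theorem 2 yields
$$\|\hat\Sigma_1+\hat E-\Sigma\|\le t_1+C_5\Lambda^2t .$$

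Put $a=\sqrt{d/n}$ and $b=k\sqrt d/(n\varepsilon)$. Since $k>\sqrt d$, both $t_0$ and $\omega$ are $\tilde O(a+b)$. Moreover,
$$R\omega=\tilde O\Big(\frac{kd}{n^{3/2}\varepsilon}+\frac{k^{3/2}d}{n^2\varepsilon^2}\Big)=\tilde O(ab+b^2).$$
Hence $t=\tilde O(a+b)$.

Symmetrizing does not increase the error. By Weyl's inequality, truncating the eigenvalues at most doubles it. After truncation the error never exceeds one, so taking $\beta=1/n$ gives the statement about the risk. ∎

## Appendix E: Proof of the lower bounds due to privacy

In this appendix and the next, the data are $N(0,\Sigma)$ with $I/2\preceq\Sigma\preceq3I/2$. Halving the observations puts them in the range of Assumption 1 and divides the eigengap by four. It suffices to prove each term of Theorems 3 and 5 separately.

**Lemma 5.** *Let $G\sim N(0,I_N)$, and let $G\mapsto\Sigma(G)$ be $\ell$-Lipschitz into the Frobenius norm. Let $F=F(G)\in\mathbb R^N$ satisfy $\|F\|\le a\sqrt N$ and $\mathbb E\langle G,F\rangle\ge bN$. Given $G$, draw $n$ observations from $N(0,\Sigma(G))$. If $\hat F$ is $(\varepsilon,\delta)$-private and $\delta\le b/(12na\ell)$, then*
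$$\varrho:=\big(\mathbb E\|\hat F-F\|^2\big)^{1/2}\ge\frac{bN}{2(\sqrt N+3n\varepsilon\ell)} .$$

*Proof.* Projecting onto a ball, we may assume $\|\hat F\|\le a\sqrt N$. The mean of $\hat F$ is a smooth function of $\Sigma$, and hence a Lipschitz function of $G$.

Let $U_s\in\mathbb R^N$ be the score of $X_s$ with respect to $G$, which exists for almost every $G$. Given $G$, it is centered, and
$$\operatorname{Var}\langle U_s,h\rangle=\tfrac12\|\Sigma^{-1/2}(\partial_h\Sigma)\Sigma^{-1/2}\|_F^2\le2\ell^2\|h\|^2 .$$
The Cauchy–Schwarz inequality and Gaussian integration by parts give
$$bN-\sqrt N\varrho\le\mathbb E\langle G,\hat F\rangle=\sum_{s=1}^n\mathbb E\langle\hat F-F,U_s\rangle .$$
Let $\hat F^{(s)}$ be computed with $X_s$ replaced by a conditionally independent copy. Then $\langle\hat F^{(s)}-F,U_s\rangle$ has mean zero and mean absolute value at most $\sqrt2\,\ell\varrho$.

Condition on $G$ and both samples, and apply the privacy inequality to the positive and negative parts of $\langle\,\cdot-F,U_s\rangle$. These parts are bounded by $2a\sqrt N\|U_s\|$. Taking expectations,
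$$\mathbb E\langle\hat F-F,U_s\rangle\le(e^\varepsilon-1)\sqrt2\,\ell\varrho+4\delta a\sqrt N\,\mathbb E\|U_s\|\le3\varepsilon\ell\varrho+6\delta a\ell N .$$
Summing over $s$ and rearranging proves the lemma. ∎

We need expanders of every square order. For each integer $j\ge1$, the Margulis graph on $\mathbb Z_j^2$ is 8-regular, and its nontrivial eigenvalues are at most $5\sqrt2$ in absolute value (Hoory et al., 2006, Theorem 8.2). Let $A_j$ be the twelfth power of its transition matrix.

The matrix $A_j$ is symmetric and stochastic, of order $j^2$. It has at most $k_0=8^{12}$ nonzero entries per row, and its second singular value is at most $1/4$. We take $k_1=4k_0$.

**The privacy term in Theorem 3.** Let $w=\lfloor k/(2k_0)\rfloor\ge2$, $j=\lfloor\sqrt{d/(2w)}\rfloor$ and $N=j^2w$, so that $d/8\le N\le d/2$. Put $A=A_j\otimes(\mathbf 1_w\mathbf 1_w^T/w)$. This matrix is symmetric and stochastic. It has at most $k/2$ nonzero entries per row, each at most $1/w$, and its second singular value is at most $1/4$.

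Let $\theta_i$ be $3/2+G_i$ truncated to $[1,2]$. Define
$$\omega_l=\Big(\sum_iA_{il}\theta_i^2\Big)^{1/2}\in[1,2],\qquad B=\operatorname{diag}(\theta)\,A\,\operatorname{diag}(\omega)^{-1},\qquad\Sigma=I+\frac12\begin{pmatrix}0&B\\B^T&0\end{pmatrix},$$
and complete $\Sigma$ by the identity on any remaining coordinates. Each row of $\Sigma$ has at most $k$ nonzero entries.

We have $B\omega=\theta$, $B^T\theta=\omega$ and $\|\omega\|=\|\theta\|$. The second singular value of $B$ is at most $2\cdot\frac14=\frac12$. Hence $\lambda_1(\Sigma)=3/2$, $\lambda_2(\Sigma)\le5/4$, and
$$u=(\theta,\omega,0)/(\sqrt2\|\theta\|).$$

Differentiating with respect to $\theta$ in a direction $h$ gives $\|\dot\omega\|\le2\|h\|$ and
$$\dot B_{il}=A_{il}\big(h_i/\omega_l-\theta_i\dot\omega_l/\omega_l^2\big).$$
The rows and columns of $A$ have squared norm at most $1/w$, so $\|\dot B\|_F\le5\|h\|/\sqrt w$. We may therefore take $\ell=4/\sqrt w$.

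Let $F=\sqrt N\,\theta/\|\theta\|$, so that $a=1$. Using $\|\theta\|\le2\sqrt N$ and $\theta_i^2/\|\theta\|^2\le4/5$, integration by parts gives
$$\mathbb E\langle G,F\rangle=\mathbb E\sum_i1_{\{|G_i|<1/2\}}\frac{\sqrt N}{\|\theta\|}\Big(1-\frac{\theta_i^2}{\|\theta\|^2}\Big)\ge\frac N{30}.$$

Given $\tilde u$, set $\hat F_i=\sqrt{2N}\,|\tilde u_i|$ for $i\le N$. Since $u$ is nonnegative, $\|\hat F-F\|^2\le4N\sin^2\angle(\tilde u,u)$. Lemma 5 now gives
$$\mathbb E\sin^2\angle(\tilde u,u)\ge c\min\{1,Nw/(n\varepsilon)^2\},$$
and $Nw\ge c\,kd$. ∎

**The privacy term in Theorem 5.** Identify $\mathbb R^N$, isometrically for the Frobenius norm, with the symmetric block-diagonal matrices having $\lfloor d/k\rfloor$ blocks of order $k$. Then $dk/4\le N\le dk$. Let $\Pi$ truncate eigenvalues to $[-1/2,1/2]$, which is the projection onto a convex set. Put
$$\ell=c_0/\sqrt k,\qquad\Sigma=I+\Pi(\ell G),\qquad F=\Pi(\ell G)/\ell .$$
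Then $\|F\|\le\sqrt N/c_0$.

A block of $G$ has expected operator norm $O(\sqrt k)$. So, for $c_0$ small, each block of $\ell G$ has norm below $1/2$ with probability at least $1/2$. The Jacobian of $F$ is positive semidefinite and equals the identity on such blocks. Integration by parts gives $\mathbb E\langle G,F\rangle\ge N/2$.

Let $\hat F$ be the projection of $(\tilde\Sigma-I)/\ell$ onto $\mathbb R^N$. Lemma 5 yields
$$\mathbb E\|\tilde\Sigma-\Sigma\|^2\ge\ell^2\varrho^2/d\ge c\min\{1,k^2d/(n\varepsilon)^2\}.\qquad∎$$

## Appendix F: Proof of the non-private lower bounds

Let $w=\lfloor\min\{k/16,\sqrt{d/2},\sqrt n\}\rfloor$, $a=c_1/\sqrt n$ and $t=wa\le c_1$, where $c_1$ is a small constant. Split $w^2$ column indices into $w$ sets of size $w$.

Independently for $i\le w^2$, let $\sigma_i$ be uniform on $\{0,1\}$, and let $\xi_i\in\{0,1\}^{w^2}$ select one index uniformly and independently from each set. Let $B$ have rows $a\sigma_i\xi_i^T$, and put
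$$\Sigma=I+\begin{pmatrix}A_w/8&B^T\\B&0\end{pmatrix},$$
completed by the identity.

Let $\mathcal G$ be the event that all coordinates of $\sum_i\xi_i$ are at most $6w+1$. On $\mathcal G$, each row of $\Sigma$ has at most $k$ nonzero entries. Also $\|B\|_{\rm rc}\le7t$, $\|\Sigma-I\|_{\rm rc}\le1/4$, and the eigengap is at least $3/32-14t\ge1/16$. Off $\mathcal G$, draw the data from $N(0,I)$.

We first show that $\sigma$ cannot be estimated. Let $\mathcal G_i\subset\mathcal G$ be the event that all coordinates of $\sum_{l\ne i}\xi_l$ are at most $6w$. Each coordinate is binomial with mean at most $w$, so Chernoff's bound gives $\mathbb P(\mathcal G_i)\ge1-w^22^{-6w}\ge1/2$.

Condition on $(\sigma_l,\xi_l)_{l\ne i}$, with $\mathcal G_i$ holding. Let $\mathbb P_0$ and $\mathbb P_1$ be the laws of the sample given $\sigma_i=0$ and $\sigma_i=1$. Let $\Sigma_0$ be the covariance matrix when $\sigma_i=0$, and let $\Omega=\Sigma_0^{-1}$, so that $\|\Omega\|_{\rm rc}\le2$.

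When $\sigma_i=1$, the covariance matrix is $\Sigma_0+eb^T+be^T$. Here $b$ is $a\xi_i$ padded with zeros, and $e$ is a coordinate vector with $\Omega e=e$ and $e^Tb=0$.

For centered Gaussian densities $f_0,f_1,f_2$ whose covariance matrices have spectra in $[3/4,5/4]$, direct integration gives
$$\int\frac{f_1f_2}{f_0}=\det\{I-\Omega(\Sigma_1-\Sigma_0)\Omega(\Sigma_2-\Sigma_0)\}^{-1/2}.$$
For perturbations defined by $b$ and $b'$, the matrix subtracted from $I$ is $(b^T\Omega b')ee^T+\Omega bb'^T$. The determinant is therefore $(1-b^T\Omega b')^2$. With $b'$ an independent copy of $b$,
$$1+\chi^2(\mathbb P_1,\mathbb P_0)=\mathbb E(1-b^T\Omega b')^{-n}.$$

Let $x=|\Omega|b$, with absolute values taken entrywise. Its entries are at most $2a$, and their sum is at most $2wa$. Thus $|b^T\Omega b'|\le x^Tb'\le2wa^2\le1/2$, and the integrand is at most $e^{2nx^Tb'}$.

Average over the $w$ independent choices that define $b'$, using $e^y\le1+2y$ on $[0,1]$. This gives
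$$1+\chi^2(\mathbb P_1,\mathbb P_0)\le\mathbb E\exp\Big(\frac{4na}w\sum_lx_l\Big)\le e^{8c_1^2}.$$
The total variation distance is therefore at most $1/2$. Every estimator of $\sigma_i$ then has conditional mean squared error at least $1/16$. Summing over $i$, every $\hat\sigma$ satisfies
$$\mathbb E\,1_{\mathcal G}\|\hat\sigma-\sigma\|^2\ge w^2/32. \tag{9}$$

It remains to recover $\sigma$ from the eigenvector. On $\mathcal G$, the matrix $\Sigma$ has nonnegative entries, so we may take $u\ge0$. Let $u'$ and $u''$ be its first two blocks of coordinates. Comparing with the case $B=0$, the Weyl and Davis–Kahan inequalities give
$$\lambda_1(\Sigma)=9/8+O(t),\qquad\|u'-\mathbf 1/w\|=O(t).$$
The eigenvector equation reads $(\lambda_1(\Sigma)-1)u''=Bu'$, and $B\mathbf 1=t\sigma$. Hence $\|u''-8t\sigma/w\|=O(t^2)$.

Given $\tilde u$, take $\hat\sigma=w|\tilde u''|/(8t)$. On $\mathcal G$,
$$\|\hat\sigma-\sigma\|^2/w^2\le C\{t^{-2}\sin^2\angle(\tilde u,u)+t^2\}.$$
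For $c_1$ small, (9) forces
$$\mathbb E\,1_{\mathcal G}\sin^2\angle(\tilde u,u)\ge ct^2\ge c'\min\{1,\min(k^2,d)/n\}.$$
This is the remaining term of Theorem 3. The remaining term of Theorem 5 follows by taking $\tilde u$ to be a leading eigenvector of the symmetrized $\tilde\Sigma$ and applying the Davis–Kahan inequality. ∎
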